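\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\title{An Edrei--Thoma Theorem for the Symplectic Schur Process}
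\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuenca and Mucciconi asked for which specializations their symplectic Schur process is a probability measure, and whether some specialization is nonnegative on all universal symplectic characters. We show that none is. We then allow a complex rescaling, which has no effect on ordinary Schur processes, and obtain a complete classification: nonnegative specializations exist only for imaginary scale factors, and they form exactly two copies of the Thoma cone. This determines all nonnegative symplectic Schur processes of infinite rank whose other specializations are Schur-positive up to rescaling. The result is a case of a general theorem. Among all weights of Jacobi--Trudi type that obey a Cauchy--Littlewood identity with a meromorphic pair factor, the only nonnegative ones are specializations of Schur functions and of rescaled symplectic or orthogonal characters. Finally, we show that the first row and first column of the resulting Plancherel-type measure converge jointly to the Airy process at two different times.
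\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The Schur measure \cite{Oko} and the Schur process \cite{OR} are built from Schur functions evaluated at specializations of the algebra of symmetric functions. They are probability measures when the specializations are \emph{Schur-positive}, meaning that $s_\la(\A)\ge0$ for all partitions $\la$. The Edrei--Thoma theorem \cite{ASW,Edr52,Tho} lists all such specializations. Write $H(\A;z)=\sum_{n\ge0}h_n(\A)z^n$. Then $\A$ is Schur-positive if and only if $H(\A;z)$ belongs to the class
\begin{equation}\label{eq:thoma}
\T:=\Big\{e^{\gamma z}\prod_{j\ge1}\frac{1+\beta_jz}{1-\alpha_jz}\ :\ \alpha_j,\beta_j,\gamma\ge0,\ \ \sum_j(\alpha_j+\beta_j)<\infty\Big\}.
\end{equation}

In Cartan type C, the Schur functions are replaced by the universal symplectic characters $\SP_\la$ of Koike and Terada \cite{KT}. Betea \cite{Bet} studied the symplectic Schur measure, with weights $\SP_\la(\A)s_\la(\B)$. Cuenca and Mucciconi \cite{CM} extended it to the \emph{symplectic Schur process}, with weights
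\begin{equation}\label{eq:ssp}
\W(\vec\la,\vec\mu)=s_{\la^{(1)}}(\B^1)\prod_{j=1}^{k-1}\Big[s_{\la^{(j)}/\mu^{(j)}}(\A^j)\,T_{\mu^{(j)},\la^{(j+1)}}(\B^{j+1})\Big]\,\SP_{\la^{(k)}}(\A^k),
\end{equation}
where $T_{\mu,\la}=\sum_\kappa s_{\mu/\kappa}s_{\la/\kappa}$. Both are determinantal, but in general they are signed measures. In the positive examples of \cite{CM} the number of rows is bounded, and the Plancherel case studied in \cite{Bet} is signed. In \cite[Sec.~1.3.2]{CM} the authors ask for a classification of the specializations that make \eqref{eq:ssp} nonnegative. They single out the question of whether $\SP_\la(\A)\ge0$ can hold for all $\la$.

Analogues of the Edrei--Thoma theorem have been obtained for Macdonald functions \cite{Mat} and for several inhomogeneous families \cite{GY,Mar}; see \cite{CO} for a related problem. Okounkov and Olshanski \cite{OO} found the limits of normalized characters of $Sp(2n)$ as $n\to\infty$, which is a different question from ours. Further measures based on Littlewood-type identities appear in \cite{CJJLY}.

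The right formulation in type C involves one extra parameter. For $\zeta\in\C^\times$, define the complex specialization $\zeta\A$ by $p_n(\zeta\A)=\zeta^np_n(\A)$. Replacing every $\A^j$ by $\zeta\A^j$ and every $\B^j$ by $\zeta^{-1}\B^j$ does not change a Schur process. It does change \eqref{eq:ssp}, because $\SP_\la$ is inhomogeneous. The modulus of $\zeta$ can be absorbed into the specializations, so we take $|\zeta|=1$.

\subsection{Main results}

\subsubsection{Positive specializations of universal symplectic characters}

Let $\Y$ be the set of partitions. We write Frobenius coordinates as $(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$. Let $\Y_0$ consist of the partitions with $q_i=p_i+1$ for all $i$, and $\Y_1$ of those with $p_i=q_i+1$ for all $i$.

\begin{thm}\label{thm:sp}
Let $\A$ be a complex specialization and let $|\zeta|=1$. Then
\[
\zeta^{-|\la|}\,\SP_\la(\zeta\A)\ge0\qquad\text{for all }\la\in\Y
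\]
if and only if $\zeta=\pm\ii$ and
\begin{equation}\label{eq:answer}
H(\A;z)=(1+z^2)^\epsilon\,H(\A_0;z)
\end{equation}
for some $\epsilon\in\{0,1\}$ and some Schur-positive $\A_0$. In that case $\zeta^{-|\la|}\SP_\la(\zeta\A)=\sum_{\nu\in\Y_\epsilon}s_{\la/\nu}(\A_0)$. In particular, no specialization is nonnegative on all the $\SP_\la$.
\end{thm}

The last sentence has a two-line proof, and the ``if'' part follows from classical identities of Littlewood. The substance of the theorem is that the list \eqref{eq:answer} is complete. The specializations with $\epsilon=1$ are not Schur-positive, since $H(\A;z)$ has nonreal zeros.

\subsubsection{Positivity of the symplectic Schur process}

We say that a Schur-positive specialization has \emph{rank} $(r,s)$ if, in \eqref{eq:thoma}, it has $\gamma=0$, exactly $r<\infty$ nonzero $\alpha_j$, and exactly $s<\infty$ nonzero $\beta_j$. Otherwise it has \emph{infinite rank}.

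\begin{thm}\label{thm:process}
Let $\A^1,\dots,\A^{k-1},\B^1,\dots,\B^k$ be Schur-positive, let $\A^k$ be any complex specialization, and let $|\zeta|=1$. Put $\B=\B^1\cup\dots\cup\B^k$, and consider the weights \eqref{eq:ssp} for the specializations $\zeta\A^j$, $\zeta^{-1}\B^j$.
\begin{enumerate}
\item[(a)] Suppose that $\B$ has infinite rank. All weights are nonnegative if and only if $\zeta=\pm\ii$, exactly one $\B^j$ is nonempty, and $\A^k$ has the form \eqref{eq:answer}.
\item[(b)] Suppose that $\zeta=1$ and $\B$ has rank $(r,s)\ne(0,0)$. All weights are nonnegative if and only if $\SP_\la(\A^k)\ge0$ whenever $\la_{r+1}\le s$. This forces
\begin{equation}\label{eq:rankbound}
p_1(\A^k)\ge2(r+s-1),
\end{equation}
and for $s=0$ equality can occur for every $r$.
\end{enumerate}
\end{thm}

So the restriction to finite rank in the examples of \cite{CM} is unavoidable for $\zeta=1$, and it disappears for $\zeta=\ii$.

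\subsubsection{Classification of nonnegative Cauchy--Littlewood weights}

Schur functions and universal symplectic and orthogonal characters share two properties. Each family is given by a Jacobi--Trudi determinant, and each has a generating function of product form. Together these properties lead to determinantal measures with double contour integral kernels. We classify the nonnegative functions on $\Y$ that have both.

\begin{df}\label{df:CL}
A function $\ph:\Y\to\R$ is a \emph{Cauchy--Littlewood weight} if the following hold.
\begin{enumerate}
\item[(i)] There are real formal Laurent series $f_j(z)=z^{1-j}+(\text{higher powers})$, $j\ge1$, such that
\begin{equation}\label{eq:JT}
\ph(\la)=\det_{1\le i,j\le N}\big([z^{\la_i-i+1}]f_j\big)\qquad\text{for all }N\ge\ell(\la).
\end{equation}
\item[(ii)] There are formal power series $H(z)$ and $K(x,y)=K(y,x)$, with $H(0)=K(x,0)=1$, such that
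\begin{equation}\label{eq:CL}
\tau_\ph:=\sum_\la\ph(\la)s_\la(y_1,y_2,\dots)=\prod_iH(y_i)\prod_{i<j}K(y_i,y_j).
\end{equation}
\end{enumerate}
We call $K$ the \emph{pair factor} of $\ph$.
\end{df}

Equivalently, $\tau_\ph$ is a KP tau function whose logarithm has degree at most two in the power sums. The Edrei--Thoma theorem treats degree one, that is, $K=1$. As Lemma~\ref{lem:normal} shows, in general $K$ involves a second arbitrary power series, independent of $H$.

\begin{thm}\label{thm:general}
Let $\ph$ be a Cauchy--Littlewood weight whose pair factor extends to a meromorphic function on $\C^2$. Then $\ph(\la)\ge0$ for all $\la$ if and only if
\[
K(x,y)=1+cxy,\qquad H(z)=(1+cz^2)^\epsilon\,\Theta(z)
\]
for some $c\ge0$, $\epsilon\in\{0,1\}$ and $\Theta\in\T$.
\end{thm}

No convergence is assumed of $H$. The case $c=0$ gives Schur functions. For $c>0$, the cases $\epsilon=0$ and $\epsilon=1$ give the universal symplectic and orthogonal characters at imaginary multiples of Schur-positive specializations. Thus the classical groups account for every nonnegative member of this infinite-dimensional family.

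The proof has three ingredients. The first is to remove a very long row or column from $\la$; this adapts the extraction of poles in \cite{ASW}. The second is a limit, along the diagonal, of the matrix of hook values of $\ph$, to which Edrei's theorem on doubly infinite sequences \cite{Edr53} applies. The third is a rigidity argument, which compares the sign changes allowed by total positivity with the boundary behavior of a univalent function attached to $K$.

\subsubsection{A symplectic Plancherel measure and its asymptotics}

Let $\Pl_a$ be the specialization with $H(\Pl_a;z)=e^{az}$. By Theorem~\ref{thm:sp}, for $a,b>0$,
\begin{equation}\label{eq:planch}
\mathbb P_{a,b}(\la):=e^{-ab-b^2/2}\,\SP_\la(\ii\Pl_a)\,s_\la(-\ii\Pl_b)
\end{equation}
is a probability measure on $\Y$. Its two edges are coupled in the following way.

\begin{thm}\label{thm:airy}
Fix $t>0$. Let $a=tb^{2/3}$ and $\theta=2\sqrt{b(a+b)}$, and let $\la$ have law $\mathbb P_{a,b}$. As $b\to\infty$,
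\[
\Big(\frac{\la_1-\theta}{b^{1/3}},\ \frac{\la_1'-\theta}{b^{1/3}}\Big)\Longrightarrow\big(\mathrm{Airy}_2(0),\ \mathrm{Airy}_2(t)\big),
\]
where $\mathrm{Airy}_2$ is the stationary Airy process of \cite{PS}.
\end{thm}

\subsection{Outlook and future research directions}

Three questions are not settled here.

In finite rank, we do not parametrize the solutions of the inequalities in Theorem~\ref{thm:process}(b). As $\A^k$ is scaled up, the inequalities for $s=0$ degenerate to those defining Schoenberg's multiply positive sequences \cite{Sch}, for which we know no description comparable to \eqref{eq:thoma}.

We assume that the $\B^j$ are Schur-positive up to rescaling, and some such assumption is needed. For example, let $k=1$, let $\A^1$ be empty, and let $p_n(\B^1)=w\xi^n$ with $w,\xi\in(0,1)$. Then $\SP_\nu(\A^1)$ vanishes outside $\Y_0$. On $\Y_0$ both factors have sign $(-1)^{|\nu|/2}$, by the hook-content formula, so the weights are nonnegative. As far as we know, pairs with matching signs have not been classified even for Schur measures.

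Lastly, we do not know whether the meromorphy hypothesis in Theorem~\ref{thm:general} can be dropped.

\section{Background on symmetric functions and total positivity}

\subsection{Symmetric functions}

We follow \cite[Ch.~I]{Mac}. A specialization is an algebra homomorphism from the algebra of symmetric functions to $\C$. If $\B$ is Schur-positive, its \emph{support} $\{\la:s_\la(\B)>0\}$ is all of $\Y$ in infinite rank, and is the hook
\[
\Y(r,s):=\{\la:\la_{r+1}\le s\}
\]
in rank $(r,s)$; see \cite{Bor}. The universal symplectic characters \cite{KT} satisfy the Cauchy--Littlewood identity and the Pieri rule
\begin{gather}
\sum_\la\SP_\la(\A)s_\la(y)=\prod_iH(\A;y_i)\prod_{i<j}(1-y_iy_j),\label{eq:spCL}\\
p_1\,\SP_\la=\sum_{\mu\sim\la}\SP_\mu,\label{eq:pieri}
\end{gather}
where $\mu\sim\la$ means that $\mu$ is obtained from $\la$ by adding or removing one box. We also use Littlewood's identities \cite[I.5, Ex.~9]{Mac} in the form
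\begin{equation}\label{eq:littlewood}
\prod_{i<j}(1+y_iy_j)=\sum_{\nu\in\Y_0}s_\nu(y),\qquad\prod_{i\le j}(1+y_iy_j)=\sum_{\nu\in\Y_1}s_\nu(y).
\end{equation}

\subsection{Total positivity}

A matrix is \emph{totally nonnegative} if all its minors are nonnegative. We need the following classical facts.

\begin{prop}[Variation diminishing property {\cite[Ch.~5]{Kar}}]\label{prop:vd}
A real linear combination of $n+1$ columns of a totally nonnegative matrix has at most $n$ sign changes, zero entries being discarded.
\end{prop}

\begin{thm}[Edrei \cite{Edr53}]\label{thm:edrei}
Let $\phi(x)=\sum_{n\in\Z}\phi_nx^n$ be a nonzero Laurent series that converges in an open annulus. If $(\phi_{p-q})_{p,q\in\Z}$ is totally nonnegative, then
\[
\phi(x)=Cx^m\,\Theta(x)\,\widetilde\Theta(1/x)
\]
for some $C>0$, $m\in\Z$ and $\Theta,\widetilde\Theta\in\T$.
\end{thm}

We also use Pringsheim's theorem: a power series with nonnegative coefficients and finite radius of convergence $\rho$ is singular at $z=\rho$. We write $\D_r=\{|z|<r\}$ and $\D=\D_1$.

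\section{Cauchy--Littlewood weights}

\subsection{Definition by two power series}

\begin{lem}\label{lem:normal}
Cauchy--Littlewood weights are in bijection with pairs of real formal series
\[
H(z)=1+\sum_{n\ge1}h_nz^n,\qquad u(z)=z^{-1}-\sum_{n\ge1}a_nz^n.
\]
The weight $\ph_{H,u}$ is given by \eqref{eq:JT} with $f_j=Hu^{j-1}$, and its pair factor is
\begin{equation}\label{eq:K}
K(x,y)=\frac{u(x)-u(y)}{x^{-1}-y^{-1}}=1+xy\sum_{n\ge1}a_n\frac{x^n-y^n}{x-y}.
\end{equation}
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, \eqref{eq:JT} is equivalent to
\[
\tau_\ph(y_1,\dots,y_N)=\det[f_j(y_i)]\big/\det[y_i^{1-j}]\qquad\text{for all }N.
\]
For $f_j=Hu^{j-1}$, the Vandermonde determinant turns this into \eqref{eq:CL} with $K$ as in \eqref{eq:K}. Conversely, assume (i) and (ii) of Definition~\ref{df:CL}. The case $N=1$ gives $H=f_1$. The case $N=2$ gives \eqref{eq:K}, where $u$ is $f_2/f_1$ minus its constant term.
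\end{proof}

By \eqref{eq:spCL}, the function $\la\mapsto\SP_\la(\A)$ corresponds to $u=z^{-1}+z$. Multiplying $\ph(\la)$ by $\varrho^{|\la|}$, with $\varrho>0$, replaces $H(z)$ and $K(x,y)$ by $H(\varrho z)$ and $K(\varrho x,\varrho y)$. We call this \emph{rescaling}.

Write $\log K(x,y)=\sum_{m,n\ge1}b_{mn}x^my^n$ and $\log H(z)-\frac12\log K(z,z)=\sum_{n\ge1}b_nz^n$. Then
\begin{equation}\label{eq:gauss}
\log\tau_\ph=\sum_nb_np_n+\frac12\sum_{m,n}b_{mn}p_mp_n,\qquad b_1=h_1,\quad b_{1n}=a_n.
\end{equation}

\subsection{Transposition and the hook matrix}

Define
\[
E(z):=\frac{K(-z,-z)}{H(-z)},\qquad u^*(z):=-u(-z).
\]
For $p,q\ge0$, let $M_{pq}$ be the value of $\ph$ at the hook $(p\,|\,q)$. Put $M(x,y)=\sum_{p,q\ge0}M_{pq}x^py^q$.

\begin{lem}\label{lem:hook}
Let $\ph=\ph_{H,u}$.
\begin{enumerate}
\item[(a)] The transposed weight $\la\mapsto\ph(\la')$ equals $\ph_{E,u^*}$. Its pair factor is $K(-x,-y)$.
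\item[(b)] We have
\begin{equation}\label{eq:M}
1+(x+y)M(x,y)=\frac{H(x)E(y)}{K(x,-y)}.
\end{equation}
\item[(c)] The weight $\ph$ is nonnegative if and only if $(M_{pq})$ is totally nonnegative.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply the involution $p_n\mapsto(-1)^{n-1}p_n$ to \eqref{eq:gauss}. For (b), apply the specialization $p_n\mapsto x^n-(-y)^n$. It sends $s_{(p|q)}$ to $(x+y)x^py^q$ and kills every $s_\la$ with at least two diagonal boxes. By \eqref{eq:gauss}, it sends $\tau_\ph$ to $H(x)K(-y,-y)/(H(-y)K(x,-y))$.

Any function of the form \eqref{eq:JT} obeys the Giambelli identity
\[
\ph(p_1,\dots,p_d\,|\,q_1,\dots,q_d)=\det[M_{p_iq_j}],
\]
see Macdonald's ninth variation \cite{Mac92}. This gives (c).
\end{proof}

\begin{lem}\label{lem:a1}
If $\ph_{H,u}\ge0$, then either $a_1>0$ or $u(z)=z^{-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:gauss}, $\sum_\la\ph(\la)s_\la(\Pl_t)=\exp(h_1t+a_1t^2/2)$. This entire function has nonnegative Taylor coefficients, so it cannot tend to $0$ as $t\to+\infty$. Hence $a_1\ge0$.

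Suppose $a_1=0$. Then $\sum_{|\la|=n}\ph(\la)\dim\la=h_1^n$ for all $n$. For $n\ge2$ and $m\ge1$, take the Hall inner product of $\tau_\ph$ with $p_np_1^m$. By \eqref{eq:gauss},
\[
\sum_{|\la|=n+m}\ph(\la)\,\chi^\la(n,1^m)=n\big(b_nh_1^m+ma_nh_1^{m-1}\big).
\]
Since $|\chi^\la|\le\dim\la$, the left side is at most $h_1^{n+m}$ in absolute value. We obtain $a_n=0$ by letting $m\to\infty$ if $h_1>0$, and by taking $m=1$ if $h_1=0$.
\end{proof}

\subsection{Removing a long row}

In this subsection $zu(z)$ has radius of convergence $R\in(0,\infty]$.

\begin{prop}\label{prop:removal}
Let $\ph_{H,u}\ge0$. Then $H$ has nonnegative coefficients and a positive radius of convergence $\rho$. If $\rho<R$, then $\ph_{H_1,u}\ge0$, where
\begin{equation}\label{eq:removal}
H_1(z):=z\big(u(z)-u(\rho)\big)H(z).
\end{equation}
\end{prop}

\begin{proof}
Write $\ph=\ph_{H,u}$. We have $h_n=\ph((n))\ge0$ and, for $n\ge1$,
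\[
0\le\ph((n,1))=h_1h_n-h_{n+1}+\sum_{j=1}^na_jh_{n-j}.
\]
So $H$ is bounded coefficientwise by $(1-h_1z-\sum_j|a_j|z^{j+1})^{-1}$, and $\rho>0$.

Suppose $\rho<R$, and take $\varepsilon>0$ with $\rho e^\varepsilon<R$. There are arbitrarily large $L$ with $h_L\rho^L\ge e^{-\varepsilon L/2}$. For such $L$, put
\[
w_n:=Z^{-1}\rho^ne^{-\varepsilon|n-L|}\quad(n\in\Z),\qquad Z:=\sum_{n\ge0}h_n\rho^ne^{-\varepsilon|n-L|}\in[e^{-\varepsilon L/2},\infty).
\]
For fixed $\varepsilon$ and $n$, we have $w_n\to0$ as $L\to\infty$. For every $j\in\Z$,
\[
\rho^je^{-\varepsilon|j|}\le\sum_{m\ge0}w_{m+j}h_m\le\rho^je^{\varepsilon|j|}.
\]
Let $G$ be a polynomial in $u$, viewed as a Laurent series in $z$, and fix $n_0\in\Z$. The two facts above and dominated convergence give
\begin{equation}\label{eq:functional}
\sum_{n\ge n_0}w_n\,[z^n](HG)\longrightarrow G(\rho)
\end{equation}
when first $L\to\infty$ and then $\varepsilon\to0$.

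Fix $\la$ with $\ell(\la)\le N$. For $n\ge\la_1$, compute $\ph((n,\la_1,\la_2,\dots))$ from \eqref{eq:JT} with $N+1$ rows. By column operations we may use the series
\[
H,\quad H(u-u(\rho)),\quad H(u-u(\rho))u,\quad\dots,\quad H(u-u(\rho))u^{N-1}.
\]
Multiply by $w_n$ and sum over $n\ge\la_1$. The result is nonnegative. Only the first row depends on $n$, and by \eqref{eq:functional} its weighted sum tends to $(1,0,\dots,0)$. The complementary minor is
\[
\det_{1\le i,j\le N}\big([z^{\la_i-i}]H(u-u(\rho))u^{j-1}\big)=\ph_{H_1,u}(\la).\qedhere
\]
\end{proof}

We call the passage from $H$ to $H_1$ a \emph{row removal} at $\rho$. A \emph{column removal} is a row removal conjugated by transposition. Neither operation changes $u$.

\begin{cor}\label{cor:stop}
Let $\ph_{H,u}\ge0$ and $0<r_0<R$. Perform row removals as long as the radius of convergence of the current series is at most $r_0$. The procedure stops after finitely many steps in each of the following cases:
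\begin{enumerate}
\item[(a)] $a_1>0$ and $u\ge0$ on $(0,r_0]$;
\item[(b)] $H$ extends meromorphically to a neighborhood of $\overline\D_{r_0}$.
\end{enumerate}
\end{cor}

\begin{proof}
The coefficient of $z^2$ in \eqref{eq:removal} is $h_2-u(\rho)h_1-a_1$. In case (a) it drops by at least $a_1$ at each step, and it stays nonnegative. In case (b), $\rho$ is a pole of $H$ by Pringsheim's theorem. So each step lowers the number of poles in $\overline\D_{r_0}$, counted with multiplicity.
\end{proof}

\section{Positive specializations of universal symplectic characters}\label{sec:sp}

In this section $u(z)=z^{-1}-z$. Thus $u^*=u$, $R=\infty$, $K(x,y)=1+xy$, and
\begin{equation}\label{eq:HE}
H(z)E(-z)=1+z^2.
\end{equation}
A row removal at $\rho$ acts by
\begin{equation}\label{eq:sprem}
H(z)\mapsto H(z)\,(1-z/\rho)(1+\rho z),\qquad E(z)\mapsto\frac{E(z)}{(1+z/\rho)(1-\rho z)}.
\end{equation}
A column removal acts in the same way with $H$ and $E$ exchanged.

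\begin{prop}\label{prop:ET}
For this $u$, we have $\ph_{H,u}\ge0$ if and only if $H\in\T\cup(1+z^2)\T$.
\end{prop}

\begin{proof}
Let $H=(1+z^2)^\epsilon H(\A_0;z)$ with $\A_0$ Schur-positive. By \eqref{eq:littlewood} and the skew Cauchy identity,
\begin{equation}\label{eq:explicit}
\ph_{H,u}(\la)=\sum_{\nu\in\Y_\epsilon}s_{\la/\nu}(\A_0)\ge0.
\end{equation}
For the converse, assume $\ph_{H,u}\ge0$.

\smallskip
{\bf Step 1: Zeros and poles in the closed unit disc.}
Corollary~\ref{cor:stop}(a) applies with $r_0=1$. So $H$ becomes holomorphic near $\overline\D$ after multiplication by a polynomial with real zeros. Hence $H$ is meromorphic near $\overline\D$, and its poles in $\overline\D$ are real. By transposition the same holds for $E$. By \eqref{eq:HE}, the only possible nonreal zeros of $H$ in $\overline\D$ are simple zeros at $\pm\ii$. This conclusion holds for every nonnegative weight with the present $u$.

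\smallskip
{\bf Step 2: Normalization.}
Perform column removals until $E$ has radius of convergence greater than $1$. Then perform row removals until $H$ has radius of convergence greater than $1$. Both phases are finite by Corollary~\ref{cor:stop}(a).

During the second phase, $E$ stays holomorphic in $\D$. Indeed, by \eqref{eq:sprem} a row removal at $\rho\le1$ creates no singularity of $E$ on $(0,1)$, and the new $E$ has nonnegative coefficients, so Pringsheim's theorem applies.

Call the final series $H_0$ and $E_0$. Then $H/H_0$ is a rational function with real zeros and poles. Moreover $H_0$ is holomorphic in $\D_{\rho_0}$ for some $\rho_0>1$, and $E_0$ is holomorphic in $\D$. By \eqref{eq:HE}, $H_0$ has no zeros in $\D$.

\smallskip
{\bf Step 3: A Toeplitz limit.}
Let $M$ be the hook matrix of $\ph_{H_0,u}$. By \eqref{eq:M},
\[
(1-xy)M(x,y)=\frac{H_0(x)E_0(y)-1+xy}{x+y}=:N(x,y)=\sum_{p,q\ge0}N_{pq}x^py^q.
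\]
The numerator is holomorphic in $\D_{\rho_0}\times\D$ and vanishes on $x+y=0$. So $N$ is holomorphic in this bidisc, and its series converges absolutely at $(x,1/x)$ when $1<|x|<\rho_0$. Since $M_{pq}=\sum_{j\ge0}N_{p-j,q-j}$, we have
\[
\lim_{n\to\infty}M_{p+n,q+n}=\phi_{p-q}\qquad(p,q\in\Z),
\]
where
\[
\sum_{n\in\Z}\phi_nx^n=N(x,1/x)=\frac{H_0(x)E_0(1/x)}{x+x^{-1}}=\frac{H_0(x)}{x\,H_0(-1/x)},\qquad1<|x|<\rho_0.
\]
By Lemma~\ref{lem:hook}(c), the matrix $(\phi_{p-q})$ is totally nonnegative. Theorem~\ref{thm:edrei} gives
\begin{equation}\label{eq:factor}
H_0(x)=Cx^{m+1}\,\Theta(x)\,\widetilde\Theta(1/x)\,H_0(-1/x),\qquad\Theta,\widetilde\Theta\in\T.
\end{equation}
The function $H_0(-1/x)$ is holomorphic and nonzero for $1<|x|\le\infty$. So \eqref{eq:factor} continues $H_0$ meromorphically to $\C$, with only real zeros and poles in $|x|>1$. It also shows that $H_0/\Theta$ is meromorphic at infinity, hence rational. Combining this with Step 1 for $H_0$, we get
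\[
H(z)=(1+z^2)^\epsilon\,\Theta(z)\,\mathcal R(z),
\]
where $\epsilon\in\{0,1\}$, and $\mathcal R$ is rational with real zeros and poles and $\mathcal R(0)=1$.

\smallskip
{\bf Step 4: Signs of the zeros and poles.}
Suppose $H(z_0)=0$ for some $z_0>0$. By Corollary~\ref{cor:stop}(b), some polynomial multiple of $H$ has nonnegative coefficients, has constant term $1$, and converges at $z_0$. It also vanishes at $z_0$, which is absurd. So $H$ has no positive zeros. For the same reason $E$ has none, so $H$ has no negative poles.

Therefore every positive zero of $\mathcal R$ cancels a pole of $\Theta$, and every negative pole of $\mathcal R$ cancels a zero of $\Theta$. It follows that $\Theta\mathcal R\in\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Let $\ph(\la)=\zeta^{-|\la|}\SP_\la(\zeta\A)$. By \eqref{eq:spCL},
\[
\tau_\ph=\prod_iH(\A;y_i)\prod_{i<j}(1-\zeta^{-2}y_iy_j).
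\]
Suppose $\ph\ge0$. Taking one and two variables shows that $H(\A;z)$ and $\zeta^2$ are real. So $\ph=\ph_{H,u}$ with $H=H(\A;z)$ and $u=z^{-1}+\zeta^{-2}z$. Lemma~\ref{lem:a1} forces $\zeta^2=-1$. The theorem now follows from Proposition~\ref{prop:ET} and \eqref{eq:explicit}.
\end{proof}

\section{Rigidity of the pair factor}

\begin{prop}\label{prop:rigid}
Let $\ph_{H,u}\ge0$, and suppose that $u$ is meromorphic on $\C$. Then $u(z)=z^{-1}-cz$ for some $c\ge0$.
\end{prop}

\begin{proof}
Assume $u\ne z^{-1}$, so that $a_1>0$ by Lemma~\ref{lem:a1}. Let $R$ be the smallest modulus of a nonzero pole of $u$, or $R=\infty$ if there is none. By \eqref{eq:K}, $K$ is holomorphic in $\D_R^2$. For $r\le R$, it has no zeros in $\D_r^2$ exactly when $u$ is injective in $\D_r$.

Let $r_0$ be the supremum of such $r$. Then $0<r_0<R$. Indeed, if $R<\infty$, then $u$ takes arbitrarily large values near a pole on $|z|=R$, and it takes the same values near $0$. If $R=\infty$, injectivity on $\C$ would make $u$ a M\"obius map, which forces $u=z^{-1}$. By rescaling, we may assume $r_0=1$.

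\smallskip
{\bf Step 1: Zeros of $K$ on the torus.}
We claim that if $|x|=1$, then $K(x,\cdot)$ has at most one zero in $\overline\D$, counted with multiplicity, and that this zero lies on the unit circle.

Let $z\in\overline\D$ be a point where $u$ takes the value $u(x)$ with multiplicity $d$. Consider the part of $\D$ near $z$ on which $|u-u(x)|<\varepsilon$. The map $u$ sends it injectively to a set of area $(d+o(1))\pi\varepsilon^2$ if $|z|<1$, and of area $(d/2+o(1))\pi\varepsilon^2$ if $|z|=1$. For different $z$ these images are disjoint subsets of a disc of radius $\varepsilon$. Since $x$ is one of the points $z$, all of them lie on the circle, and their total multiplicity is at most $2$. The zeros of $K(x,\cdot)$ are these points with one copy of $x$ removed. This proves the claim.

By maximality of $r_0$, the function $K$ has a zero $(x_0,w_0)$ in $\overline\D^2$. It lies on the boundary, so the claim and the symmetry of $K$ give $|x_0|=|w_0|=1$. The zero $w_0$ of $K(x_0,\cdot)$ is simple. Hence there is a holomorphic function $\sigma_0$ near $x_0$ with
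\[
\sigma_0(x_0)=w_0,\qquad K(x,\sigma_0(x))=0,\qquad u(\sigma_0(x))=u(x).
\]
It is nonconstant, and it is not the identity because $K(x,x)\not\equiv0$.

\smallskip
{\bf Step 2: Reduction to holomorphic $H$.}
The function $u$ decreases on $(0,1]$ and on $[-1,0)$, and injectivity gives $u(1)\ge u(-1)$. So one of $u$ and $u^*$ is nonnegative on $(0,1]$. Transposing if necessary, and applying Corollary~\ref{cor:stop}(a), we may assume that $H$ is holomorphic near $\overline\D$. Then $E$ is meromorphic near $\overline\D$.

Transposition replaces $(x_0,w_0)$ by $(-x_0,-w_0)$. If $x_0=1$, we transpose again and apply Corollary~\ref{cor:stop}(b). These operations at most exchange $u$ with $u^*$, which does not affect the statement to be proved. So we may assume:
\[
x_0\ne1,\qquad H\text{ is holomorphic near }\overline\D,\qquad E\text{ is meromorphic near }\overline\D.
\]

\smallskip
{\bf Step 3: Combinations of distant columns.}
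Choose a nonzero real polynomial $B_0$, of degree $n_0$, such that $B_0E$ is holomorphic near $\overline\D$. Let $k$ be a large integer, to be fixed below.

Suppose that $K(1,\cdot)$ has a zero $w_1\in\overline\D$. It is unique, hence real. Also $w_1\ne w_0$, since otherwise $K(w_1,\cdot)$ would vanish at both $1$ and $x_0$. In this case let $\sigma_1$ be the corresponding holomorphic branch near $1$, and put $B(y)=B_0(y)(y+w_1)^k$. If there is no such zero, put $B=B_0$. Define
\[
F_q(x):=[y^q]\,B(y)M(x,y)=\sum_{p\ge0}F_{q,p}x^p.
\]
By \eqref{eq:M}, we have $B(y)M(x,y)=N(x,y)/K(x,-y)$, where
\[
N(x,y):=B(y)\,\frac{H(x)E(y)-K(x,-y)}{x+y}
\]
is holomorphic near $\overline\D^2$. In particular, each $F_q$ is holomorphic near $\overline\D$.

Write $F_q$ as a Cauchy integral in $y$, and expand the contour to $|y|=1+\delta$ for a small $\delta>0$. By Step 1, uniformly for $x$ in small complex neighborhoods of $x_0$ and of $1$ respectively,
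\begin{align}
F_q(x)&=A_0(x)\,(-\sigma_0(x))^{-q}+O\big((1+\delta)^{-q}\big),\label{eq:F0}\\
F_q(x)&=A_1(x)\,(-\sigma_1(x))^{-q}+O\big((1+\delta)^{-q}\big).\label{eq:F1}
\end{align}
Here $A_j(x)$ is a nonvanishing holomorphic multiple of $N(x,-\sigma_j(x))$. The first term of \eqref{eq:F1} is absent if $w_1$ does not exist; otherwise $A_1$ vanishes at $1$ to order at least $k$. On the other hand,
\[
N(x,-\sigma_0(x))=\frac{H(x)\,(BE)(-\sigma_0(x))}{x-\sigma_0(x)}\not\equiv0.
\]
Because $w_1\ne w_0$, the order of vanishing $m\ge0$ of $A_0$ at $x_0$ does not depend on $k$.

\smallskip
{\bf Step 4: The branch $\sigma_0$ is a power function.}
Write $\sigma_0(x_0e^s)=w_0e^{-\omega s-\psi(s)}$ with $\psi(s)=O(s^2)$. By Step 1, $|\sigma_0|\ge1$ on the unit circle near $x_0$, with equality at $x_0$. Hence $\omega$ is real. We claim that $\psi\equiv0$.

Suppose instead that $\psi(s)=\kappa s^d+O(s^{d+1})$, with $\kappa\ne0$ and $d\ge2$. Fix $k>m+dn_0$, and put $n=n_0+k$ and $L=q^{1/d}$. By Lemma~\ref{lem:hook}(c) and Proposition~\ref{prop:vd}, the sequence $(F_{q,p})_{p\ge0}$ has at most $n$ sign changes. As in Laguerre's proof of the rule of signs, choose a nonzero real polynomial $Q_q$, of degree at most $n$, such that
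\[
Q_q\Big(\frac{p-\omega q}{L}\Big)F_{q,p}\ge0\qquad\text{for all }p\ge0.
\]
Normalize $Q_q$ so that its largest coefficient has absolute value $1$. Then
\[
G_q(x):=Q_q\Big(\frac{x\partial_x-\omega q}{L}\Big)F_q(x)
\]
has nonnegative Taylor coefficients, and therefore
\begin{equation}\label{eq:compare}
|G_q(x)|\le G_q(1)\qquad\text{for }|x|=1.
\end{equation}
We estimate both sides as $q\to\infty$. By Cauchy's estimates, the error terms in \eqref{eq:F0} and \eqref{eq:F1} contribute exponentially small amounts.

For the right side, apply $(x\partial_x-\omega q)^j$ to the main term of \eqref{eq:F1} and set $x=1$. Recall that $|\sigma_1(1)|=1$. At least $k$ derivatives must fall on $A_1$. So the result is $0$ for $j<k$, and is $O(q^{j-k})$ for $k\le j\le n$. Hence
\begin{equation}\label{eq:upper}
G_q(1)=O\big(q^{n_0-k/d}\big).
\end{equation}

For the left side, put $x=x_0e^{\xi/L}$. The main term of \eqref{eq:F0} contributes to $G_q(x)$ the quantity
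\[
(-w_0)^{-q}\,e^{q\omega\xi/L}\;Q_q(\partial_\xi)\Big[A_0(x_0e^{\xi/L})\,e^{q\psi(\xi/L)}\Big].
\]
The expression in brackets, multiplied by $L^m$, converges locally uniformly in $\xi\in\C$ to a nonzero multiple of $\xi^me^{\kappa\xi^d}$. Along a subsequence, $Q_q$ converges to a nonzero polynomial $Q$. Since $d\ge2$, the entire function $Q(\partial_\xi)[\xi^me^{\kappa\xi^d}]$ is not identically zero: it equals $e^{\kappa\xi^d}$ times a polynomial of degree $m+(d-1)\deg Q$. Choose an imaginary $\xi$ at which it does not vanish. Then $|x|=1$ and $|e^{q\omega\xi/L}|=1$, so along the subsequence
\[
|G_q(x)|\ge\mathrm{const}\cdot q^{-m/d},\qquad\mathrm{const}>0.
\]
This contradicts \eqref{eq:compare} and \eqref{eq:upper}, because $k>m+dn_0$. The claim follows.

\smallskip
{\bf Step 5: Conclusion.}
We have shown that $\omega\ne0$ and
\[
u(x_0e^s)=u(w_0e^{-\omega s})
\]
for small $s$, hence for all $s\in\C$. The function $u$ has a simple pole at $0$, so $u(\varrho z)\equiv u(z)$ only for $\varrho=1$. Thus the left side has period group $2\pi\ii\Z$, and the right side has period group $2\pi\ii\omega^{-1}\Z$. Hence $\omega=\pm1$.

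If $\omega=-1$, then $w_0=x_0$ and $\sigma_0$ is the identity, which was excluded. So $u(z)=u(x_0w_0/z)$. The only pole of $u$ in $\overline\D$ is at $0$. It follows that $u$ is rational, with simple poles at $0$ and $\infty$ and no others. Therefore $u(z)=z^{-1}-a_1z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:K}, we have $u(x)=x^{-1}-\partial_yK(x,0)$, which is meromorphic on $\C$. If $\ph\ge0$, Proposition~\ref{prop:rigid} gives $K=1+cxy$ with $c\ge0$. It remains to find the admissible $H$ for such $K$. For $c=0$ this is the Edrei--Thoma theorem. For $c>0$, rescale to $c=1$ and apply Proposition~\ref{prop:ET}.
\end{proof}

\section{Positivity of the symplectic Schur process}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Let $\W_0(\vec\la,\vec\mu)\ge0$ be the product of all factors in \eqref{eq:ssp} except the last, taken at $\zeta=1$.

\smallskip
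{\bf Step 1: The support.}
We claim that some configuration with $\la^{(k)}=\la$ has $\W_0>0$ if and only if $s_\la(\B)>0$.

Suppose $s_\la(\B)>0$. The branching rule gives a chain $\varnothing=\la^{(0)}\subseteq\dots\subseteq\la^{(k)}=\la$ with $s_{\la^{(j)}/\la^{(j-1)}}(\B^j)>0$ for all $j$. Take $\mu^{(j)}=\la^{(j)}$, and use $T_{\mu,\la}(\B^j)\ge s_{\la/\mu}(\B^j)$.

Conversely, suppose $\W_0>0$. For each $j<k$ there is $\kappa\subseteq\mu^{(j)}\subseteq\la^{(j)}$ with $s_{\la^{(j+1)}/\kappa}(\B^{j+1})>0$. Supports are closed under passing to subdiagrams. By induction and the branching rule, $\la^{(j)}$ lies in the support of $\B^1\cup\dots\cup\B^j$ for every $j$. This proves the claim.

\smallskip
{\bf Step 2: Proof of (a).}
Suppose that $\B^{j_1}$ and $\B^{j_2}$ are nonempty, where $j_1<j_2$, and that those in between are empty. Take $\la^{(j)}=\mu^{(j)}=(1)$ for $j_1\le j<j_2$, and let all other partitions be empty. This configuration has weight $\zeta^{-2}p_1(\B^{j_1})p_1(\B^{j_2})$, and both power sums are positive. So nonnegativity implies that either $\zeta=\pm1$ or only one $\B^j$ is nonempty.

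In either of these two cases, homogeneity of skew Schur functions gives
\[
\W=\W_0\cdot\zeta^{-|\la^{(k)}|}\,\SP_{\la^{(k)}}(\zeta\A^k).
\]
By Step 1, all weights are then nonnegative exactly when $\zeta^{-|\la|}\SP_\la(\zeta\A^k)\ge0$ on the support of $\B$. In infinite rank the support is $\Y$, so Theorem~\ref{thm:sp} gives (a). For $\zeta=1$, the same argument gives the first assertion of (b).

\smallskip
{\bf Step 3: The bound \eqref{eq:rankbound}.}
Write $\ph(\la)=\SP_\la(\A^k)$, and assume $\ph\ge0$ on $\Y(r,s)$. In particular $p_1(\A^k)=\ph((1))\ge0$. Let $\Gamma=\Y(r-1,s)$ if $r\ge1$, and $\Gamma=\Y(0,s-1)$ if $r=0$. Regard $\Gamma$ as a connected graph under $\sim$. Every neighbor in $\Y$ of an element of $\Gamma$ lies in $\Y(r,s)$, so \eqref{eq:pieri} gives
\[
p_1(\A^k)\,\ph(\la)\ge\sum_{\mu\in\Gamma,\ \mu\sim\la}\ph(\mu),\qquad\la\in\Gamma.
\]
Iterating from $\ph(\varnothing)=1$, we see that $p_1(\A^k)^n$ is at least the number of closed walks of length $n$ in $\Gamma$ based at $\varnothing$.

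Put $d=r+s-1$. Diagrams in $\Gamma$ whose $d$ unbounded rows and columns are long and well separated form arbitrarily large cubes of the lattice $\Z^d$. The spectral radii of these cubes tend to $2d$. This proves \eqref{eq:rankbound}.

For equality, let $s=0$ and $H(\A^k;z)=(1-z)^{-(2r-2)}$, so that $p_1(\A^k)=2(r-1)$. If $\ell(\la)<r$, then $\SP_\la(\A^k)$ is the dimension of an irreducible representation of $Sp(2r-2)$. Suppose $\ell(\la)=r$, and use \eqref{eq:JT} with $N=r$ and $u=z^{-1}+z$. We may replace $f_r$ by $H(u-2)^{r-1}=z^{1-r}$. The last column then vanishes, so $\SP_\la(\A^k)=0$.
\end{proof}

\begin{rem}
For $k=1$, formula \eqref{eq:explicit} gives a way to sample the measures in Theorem~\ref{thm:process}(a), when their total mass is finite. First choose $\nu\in\Y_\epsilon$ with probability proportional to $s_\nu(\B)$. Then choose $\la$ with probability proportional to $s_{\la/\nu}(\A_0)s_\la(\B)$, which is one step of the Schur dynamics of \cite{Bor}.
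\end{rem}

\section{Asymptotics of the symplectic Plancherel measure}

\subsection{The correlation kernel}

Let $\la$ have the law \eqref{eq:planch}, and consider the point configuration $\{\la_i-i+1\}_{i\ge1}$. Its largest particle is at $\la_1$, and its smallest hole is at $1-\la_1'$.

By \cite{Bet}, or by the case $k=1$ of \cite[Thm.~1.2]{CM}, the symplectic Schur measure with specializations $\A,\B$ is determinantal. In our coordinates its kernel is
\[
\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{F(z)}{F(w)}\,\frac{1-w^2}{(1-zw)(1-w/z)}\,\frac{\dd z\,\dd w}{z^{x+1}w^{1-y}},\qquad F(z)=\frac{H(\A;z)}{H(\B;z)H(\B;z^{-1})},
\]
where the contours are circles with $|w|<\min(|z|,|z|^{-1})$. This is an identity of formal series. For $\A=\ii\Pl_a$ and $\B=-\ii\Pl_b$, both the correlation functions and the kernel are entire in $(a,b)$, so it holds numerically.

Put $\eta=b/(a+b)$, and write $J_n=J_n(\theta)$ for the Bessel function. Then
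\[
F(z)=e^{\ii(a+b)z+\ii b/z}=\sum_{n\in\Z}J_n\,(\ii\eta^{-1/2}z)^n,\qquad\frac1{F(w)}=\sum_{n\in\Z}J_n\,(\ii\eta^{-1/2}w)^{-n}.
\]
Expand the rational factor as $\sum_{j\ge0}(w/z)^j+\sum_{j\ge1}(zw)^j$. Up to conjugation, the kernel becomes
\[
\mathsf K(x,y)=\sum_{j\ge0}J_{x+j}J_{y+j}+\sum_{j\ge1}(-\eta)^jJ_{x-j}J_{y+j}.
\]

\subsection{The two edges}

\begin{proof}[Proof of Theorem~\ref{thm:airy}]
Record the particles at sites $x\ge1$ and the holes at sites $-x\le-1$. By the complementation principle \cite[App.~A.3]{BOO}, this is a determinantal process. Its kernel is obtained from $\mathsf K$ by replacing the rows of negative sites with those of $\mathrm{Id}-\mathsf K$.

Use $J_{-n}=(-1)^nJ_n$ and $\sum_{j\in\Z}J_{x+j}J_{y+j}=\delta_{xy}$, and conjugate by $(-1)^{x+1}$ at the site $-x$. With $+$ for particles and $-$ for holes, the four blocks are
\begin{align*}
\mathsf K_{++}(x,y)&=\sum_{j\ge0}J_{x+j}J_{y+j}+\sum_{j\ge1}(-\eta)^jJ_{x-j}J_{y+j},\\
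\mathsf K_{+-}(x,y)&=-\sum_{j\ge1}\eta^jJ_{x-j}J_{y-j}-\sum_{j\ge0}(-1)^jJ_{x+j}J_{y-j},\\
\mathsf K_{-+}(x,y)&=\sum_{j\ge1}\eta^jJ_{x+j}J_{y+j}+\sum_{j\ge0}(-1)^jJ_{x-j}J_{y+j},\\
\mathsf K_{--}(x,y)&=\sum_{j\ge1}J_{x+j}J_{y+j}-\sum_{j\ge1}(-\eta)^jJ_{x+j}J_{y-j}.
\end{align*}

Let $\sigma=(\theta/2)^{1/3}$, so that $\sigma\sim b^{1/3}$, and write $n=\theta+\sigma\xi$. It is classical that $\sigma J_n\to\Ai(\xi)$ locally uniformly in $\xi$; see \cite{BOO}. Landau's inequality \cite{Lan} gives $\sigma|J_n|\le C$ for all $n\in\Z$. Estimating the integral
\[
J_n=\frac1{2\pi\ii}\oint e^{\theta(z-1/z)/2}\,\frac{\dd z}{z^{n+1}}
\]
on the circle $|z|=e^{1/\sigma}$ gives $\sigma|J_n|\le Ce^{-\xi}$. Together these yield
\begin{equation}\label{eq:bessel}
\sigma|J_n|\le Ce^{-c\xi}\qquad\text{for all }n\in\Z,\ c\in[0,1].
\end{equation}
For $j=\sigma s$, we have $\eta^j\to e^{-ts}$, and $\eta^j\le e^{-ts/2}$ once $b$ is large.

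Put $x=\theta+\sigma\xi$ and $y=\theta+\sigma\xi'$, and fix $0<c_0<\min(1,t/4)$. In each sum, apply \eqref{eq:bessel} with $c=1$ to the factors whose index increases with $j$, and with $c=c_0$ to the others. After multiplication by $\sigma$, each sum becomes a Riemann sum in $s$ with an integrable majorant. We also obtain
\begin{equation}\label{eq:dom}
\sigma|\mathsf K_{\pm\pm}(x,y)|\le Ce^{-c_0(\xi+\xi')}
\end{equation}
for all four blocks, when $\xi$ and $\xi'$ are bounded below.

In each block the second sum is alternating. Pairing consecutive terms and using dominated convergence, we see that it contributes $0$ in the limit. The first sums converge to integrals, and we get
\[
\sigma\mathsf K_{++},\ \sigma\mathsf K_{--}\to\int_0^\infty\Ai(\xi+s)\Ai(\xi'+s)\,\dd s,
\]
\[
\sigma\mathsf K_{-+}\to\int_0^\infty e^{-ts}\Ai(\xi+s)\Ai(\xi'+s)\,\dd s,\qquad
\sigma\mathsf K_{+-}\to-\int_{-\infty}^0e^{ts}\Ai(\xi+s)\Ai(\xi'+s)\,\dd s.
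\]
This is the extended Airy kernel \cite{PS,Joh}, with the particles at time $0$ and the holes at time $t$.

The event $\{\la_1\le x_1,\ \la_1'\le x_2+1\}$ says that there are no particles above $x_1$ and no holes below $-x_2$. Its probability is a Fredholm series in the kernel above. By \eqref{eq:dom} and Hadamard's inequality, we may pass to the limit term by term. The limit is the joint distribution function of $\mathrm{Airy}_2(0)$ and $\mathrm{Airy}_2(t)$.
\end{proof}

\end{document}
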